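# Near-Optimal $\mathscr H_2$ Model Reduction for Linear Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives an $\mathscr H_2$ model reduction method for linear quantum systems whose error is within an explicit factor of the global optimum. It applies to all Hurwitz stable systems, active or passive, and returns a stable, physically realizable model with the same field channels. A single semidefinite program (SDP) yields a lower bound on the optimal error, and its solution is rounded to a classical reduced model. We then show that any classical model can be converted into a quantum one with a bounded loss of accuracy. For a system of gain $\gamma$, the method finds a model with at most $4r$ modes whose error is at most $2(1+\gamma^2)$ times that of the best $r$-mode model. If all outputs are kept, the factor $\gamma(1+\gamma^2)\sqrt{r+1}$ is reached with $r$ modes. For passive systems the factors are $2\sqrt{r+1}$ with $r$ modes and $2\sqrt2$ with $2r$ modes. None of these factors depends on the size of the original system. Analytic examples show how far the conversion bounds could be improved.

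## I. Introduction

Models of optical networks, optomechanical devices and colored quantum noise often contain too many oscillators for controller design. A smaller substitute must be stable. It must also satisfy the physical realizability conditions, which express the preservation of the commutation relations [1], [2]. Classical reduction methods generally violate these conditions.

Quasi-balanced truncation [3] preserves physical realizability and has an error bound, but applies to a restricted class of systems. Tangential interpolation [4] matches the response at chosen frequencies. Wu, Xue, Zhang and Petersen [5] posed the problem of minimizing the $\mathscr H_2$ error over all stable, physically realizable models of a given size. They treated it by linear matrix inequalities (LMIs) with nonconvex equality constraints, solved from a heuristic starting point. More recently, Borzì and Zhang [6] developed a scalable symplectic version of the iterative rational Krylov algorithm. To our knowledge, none of these methods bounds its error by a multiple of the global optimum.

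The classical problem has a similar gap. The standard algorithms seek local optima [7]. There is an exact formulation by LMIs with a rank constraint [8], and there are convex relaxations [9] and computable lower bounds [10]. A suboptimality guarantee is known for $\mathscr H_\infty$ reduction [11], but we know of no counterpart for $\mathscr H_2$.

In this paper we prove such guarantees, for both classical and quantum systems. Let $q_r$ be the infimum of the error over stable, physically realizable models with at most $r$ modes, and put

$$\alpha(d,k)=\sqrt{\frac{k+1}{k+1-d}},\qquad k\ge d .$$

Thus $\alpha(d,d)=\sqrt{d+1}$ and $\alpha(d,2d)<\sqrt2$. With one SDP and standard matrix equations, we construct a stable, physically realizable model with at most $k$ modes and the following error.

| Original system | Range of $k$ | Error at most | Result |
|---|---|---|---|
| General | $k\ge2r$ | $\sqrt2(1+\gamma^2)\,\alpha(2r,k)\,q_r$ | Theorem 3 |
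| All outputs kept | $k\ge r$ | $\gamma(1+\gamma^2)\,\alpha(r,k)\,q_r$ | Theorem 4 |
| Passive | $k\ge r$ | $2\,\alpha(r,k)\,q_r$ | Theorem 5 |

Several ingredients are known. Our SDP replaces a rank constraint of the type in [8] by a trace constraint, as in the trace heuristic [12]. The rounding uses the all-pass construction of Hankel-norm approximation [13], whose link with $\mathscr H_2$ approximation was studied in [14]. The projection in Lemma 3 is the usual interpolatory one [4], [15]. Reducing a factor of a system and then rebuilding its structure is also the strategy of [16] for classical passive systems. The factor $\alpha$ has appeared in column subset selection [17]. Our contributions are the approximation bounds and the construction that guarantees stability for active systems.

Section II states the problem. Section III develops the method, and Section IV treats passive systems. Section V gives examples, and Section VI concludes.

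**Notation.** We write $\mathbb J_n=I_n\otimes\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and $\|\cdot\|_F$ is the Frobenius norm. For a rational matrix $X$, let $X^\sim(s)=X(-\bar s)^\dagger$ and $X^\#(s)=\overline{X(\bar s)}$. We call $X$ *stable* (*antistable*) if it is proper with all poles in the open left (right) half-plane. It is *inner* if it is square and stable with $XX^\sim=I$.

If $X$ is proper with no imaginary poles, then $X=X(\infty)+[X]_++[X]_-$, where $[X]_+$ is stable, $[X]_-$ is antistable, and both are strictly proper. These two parts are orthogonal for the norm

$$\|X\|_2^2=\frac1{2\pi}\int_{-\infty}^\infty\operatorname{tr}\big(X(i\omega)X(i\omega)^\dagger\big)\,d\omega .$$

The supremum of the operator norm on the imaginary axis is $\|X\|_\infty$. The *order* of a model is its state dimension.

## II. Problem Formulation

Consider a linear quantum system with $n$ modes, $m$ input fields and $l\le m$ output fields,

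$$dx=Ax\,dt+B\,dw,\qquad dy=Cx\,dt+D\,dw. \tag{1}$$

The matrices are real, $A\in\mathbb R^{2n\times2n}$ is Hurwitz, and the physical realizability conditions hold:

$$A\mathbb J_n+\mathbb J_nA^T+B\mathbb J_mB^T=0,\qquad \mathbb J_nC^T+B\mathbb J_mD^T=0,\qquad D\mathbb J_mD^T=\mathbb J_l. \tag{2}$$

We assume $D\mathbb J_m=\mathbb J_lD$, which includes the usual choices $D=\pm[I\ \ 0]$. Remark 3 removes this assumption.

The first condition in (2) gives

$$\mathbb J_n=\int_0^\infty e^{At}B\mathbb J_mB^Te^{A^Tt}\,dt, \tag{3}$$

so $(A,B)$ is controllable. The second gives $C=D\mathbb J_mB^T\mathbb J_n$. Hence the transfer function is $\Xi=D\,\Xi_f$, where

$$\Xi_f(s)=I+\mathbb J_mB^T\mathbb J_n(sI-A)^{-1}B$$

describes all $m$ outputs. By (2), $\Xi_f\mathbb J_m\Xi_f^\sim=\mathbb J_m$; see [2]. The *gain* of the system is $\gamma=\|\Xi_f\|_\infty\ge1$.

A *quantum model* is a Hurwitz system of the form (1) that satisfies (2), with the same $D$ and any number of modes. A *classical model* is any Hurwitz system with the same $D$. The model of order zero is $D$ itself. The problem of [5] is to attain

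$$q_r=\inf\{\|\Xi-\Xi_r\|_2:\ \Xi_r\text{ is a quantum model with at most }r\text{ modes}\}.$$

Let $e_d(\Xi)$ be the corresponding infimum over classical models of order at most $d$. Clearly $e_{2r}(\Xi)\le q_r$.

## III. $\mathscr H_2$ Model Reduction Method

### A. Optimization Framework and a Lower Bound

In this subsection and the next, $\Xi=D+C(sI-A)^{-1}B$ is any system with $A$ Hurwitz and $(A,B)$ controllable. It may be real or complex, and its models are taken over the same field. Let $P>0$ solve $AP+PA^\dagger+BB^\dagger=0$. For an integer $d\ge0$, define

$$\begin{aligned}\beta_d(\Xi)^2=\min_{Y=Y^\dagger}\ &\operatorname{tr}(CYC^\dagger)\\ \text{s.t. }\ &AY+YA^\dagger\le0,\quad Y\le P,\quad \operatorname{tr}(I-P^{-1}Y)\le d.\end{aligned} \tag{4}$$

The first constraint implies $Y\ge0$. The feasible set is compact and contains $P$, so the minimum is attained.

Call $(F,G)$ a *lossless pair* if $F$ is Hurwitz and $F+F^\dagger+GG^\dagger=0$. Such a pair defines the inner function

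$$\Phi(s)=I-G^\dagger(sI-F)^{-1}G,\qquad \det\Phi(s)=\frac{\det(sI+F^\dagger)}{\det(sI-F)}. \tag{5}$$

Every rational inner function with value $I$ at infinity has this form [13]. By (5), its order equals the number of right half-plane zeros of its determinant.

**Lemma 1.** Let $A$ be Hurwitz, let $(F,G)$ be lossless, and let $AX+XF^\dagger+BG^\dagger=0$. Then

$$\big(D+C(sI-A)^{-1}B\big)\Phi^\sim=D+C(sI-A)^{-1}(B-XG)+(DG^\dagger+CX)(sI+F^\dagger)^{-1}G.$$

The last term is antistable and has norm $\|DG^\dagger+CX\|_F$.

**Proof.** Expand the product using $\Phi^\sim=I+G^\dagger(sI+F^\dagger)^{-1}G$ and $BG^\dagger=(sI-A)X-X(sI+F^\dagger)$. The norm formula holds because $(F^\dagger,G)$ has controllability Gramian $I$. $\blacksquare$

**Lemma 2.** If $\Phi$ in (5) has order at most $d$, then $\|[\Xi\Phi^\sim]_+\|_2\ge\beta_d(\Xi)$. Moreover, $\beta_d(\Xi)\le e_d(\Xi)$.

**Proof.** Take $X$ from Lemma 1 and put $Y=P-XX^\dagger$. The equations for $P$, $X$ and $F$ give

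$$AY+YA^\dagger+(B-XG)(B-XG)^\dagger=0.$$

Hence $0\le Y\le P$, and $\|[\Xi\Phi^\sim]_+\|_2^2=\operatorname{tr}(CYC^\dagger)$ by Lemma 1. The matrix $I-P^{-1}Y$ has rank at most $d$ and eigenvalues in $[0,1]$. So $Y$ is feasible for (4), which proves the first claim.

Now let $\Xi_c$ be a classical model of order at most $d$. Choose a minimal realization with controllability Gramian $I$. Its state and input matrices form a lossless pair, with inner function $\Phi$. Lemma 1 applied to $\Xi_c$, with $X=I$, gives $[\Xi_c\Phi^\sim]_+=0$. Therefore

$$\|\Xi-\Xi_c\|_2=\|(\Xi-\Xi_c)\Phi^\sim\|_2\ge\|[\Xi\Phi^\sim]_+\|_2\ge\beta_d(\Xi).\qquad\blacksquare$$

### B. LMI-Based Reduction with a Guaranteed Ratio

The next theorem turns any feasible point of (4) into a model, so the SDP need not be solved exactly.

**Theorem 1.** Let $Y$ be feasible for (4) and let $k\ge d$. One can construct a classical model $\Xi_c$ of order at most $k$ with

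$$\|\Xi-\Xi_c\|_2\le\alpha(d,k)\sqrt{\operatorname{tr}(CYC^\dagger)}.$$

For an optimal $Y$, the error is at most $\alpha(d,k)\beta_d(\Xi)\le\alpha(d,k)\,e_d(\Xi)$.

**Proof.** We may assume that $k$ is less than the order of $\Xi$. The proof has three parts.

*Part 1: the threshold.* Let $y_1\le y_2\le\cdots$ be the eigenvalues of $P^{-1}Y$, which lie in $[0,1]$. The trace constraint gives

$$(k+1)(1-y_{k+1})\le\sum_{j=1}^{k+1}(1-y_j)\le d.$$

Thus $y_{k+1}\ge\theta_0$, where $\theta_0=1-d/(k+1)=\alpha(d,k)^{-2}$.

If $y_{k+1}=\theta_0$, equality holds throughout and $y_1=\theta_0$. Then $P\le Y/\theta_0$, and $\Xi_c=D$ satisfies the bound.

Otherwise choose $\theta\in(\theta_0,y_{k+1})$ different from every $y_j$, and define

$$Z=P-Y/\theta,\qquad LL^\dagger=-(AY+YA^\dagger)/\theta,\qquad \hat A=A-LL^\dagger Z^{-1}.$$

The matrix $Z$ is nonsingular and has at most $k$ positive eigenvalues. Since $AZ+ZA^\dagger=-BB^\dagger+LL^\dagger$, the matrix $\hat B=[B\ \ L]$ satisfies

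$$\hat AZ+Z\hat A^\dagger+\hat B\hat B^\dagger=0. \tag{6}$$

*Part 2: the order.* The pair $(\hat A,\hat B)$ arises from $(A,\hat B)$ by state feedback, so it is controllable. If $v^\dagger\hat A=i\omega v^\dagger$, then (6) gives $v^\dagger\hat B=0$, and hence $v=0$. So $\hat A$ has no imaginary eigenvalue.

Let the rows of $U$ be a basis of the stable left invariant subspace of $\hat A$, with $U\hat A=A_cU$. By (6), $UZU^\dagger$ is the Gramian of the controllable pair $(A_c,U\hat B)$, and is therefore positive definite. Thus $\hat A$ has at most $k$ stable eigenvalues, and

$$\Xi_c=D+\big[C(sI-\hat A)^{-1}B\big]_+ \tag{7}$$

has order at most $k$.

*Part 3: the error.* For $R=(i\omega I-\hat A)^{-1}$, equation (6) gives $R\hat B\hat B^\dagger R^\dagger=RZ+ZR^\dagger$. It follows that $I-\hat B^\dagger Z^{-1}R\hat B$ is unitary. Up to sign, one of its off-diagonal blocks is the value at $i\omega$ of

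$$\Psi(s)=L^\dagger Z^{-1}(sI-\hat A)^{-1}B.$$

Hence $\|\Psi\|_\infty\le1$. The resolvent identity gives

$$C(sI-A)^{-1}B-C(sI-\hat A)^{-1}B=C(sI-A)^{-1}L\,\Psi(s).$$

The stable part of the left side is $\Xi-\Xi_c$. Since $(A,L)$ has Gramian $Y/\theta$,

$$\|\Xi-\Xi_c\|_2^2\le\|C(sI-A)^{-1}L\|_2^2=\operatorname{tr}(CYC^\dagger)/\theta\le\operatorname{tr}(CYC^\dagger)/\theta_0.\qquad\blacksquare$$

**Remark 1.** Theorem 1 uses no quantum structure. For any stable linear system, it gives a model of order at most $2d$ within a factor $\sqrt2$ of the best model of order $d$.

### C. Restoring Physical Realizability

The model (7) need not satisfy (2). To repair it, we extract an inner factor from the system, reduce that factor, and rebuild a quantum model around it. We begin with the reduction of an inner function.

**Lemma 3.** Let $(F,G)$ be lossless with inner function $\Phi$. Let $A_c$ be a $d\times d$ Hurwitz matrix, and let $X$ solve

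$$A_cX+XF^\dagger+B_cG^\dagger=0.$$

Let the columns of $V$ be an orthonormal basis of the range of $X^\dagger$. Then $(F_V,G_V)=(V^\dagger FV,V^\dagger G)$ is a lossless pair of order at most $d$. Denote its inner function by $\Phi_V$.

For any stable $\Pi$ and any $\Pi_c=\Pi(\infty)+C_c(sI-A_c)^{-1}B_c$, put $\eta=\|\Pi-\Pi_c\|_2$. Then:

(a) $\|[\Pi(\Phi_V^\sim-\Phi^\sim)]_+\|_2\le2\eta$.

(b) If $\Pi\Phi^\sim$ is stable, then $\|\Pi(\Phi_V^\sim-\Phi^\sim)\|_2\le2\eta$.

**Proof.** Clearly $F_V+F_V^\dagger+G_VG_V^\dagger=0$. We have $X=XVV^\dagger$, and $X_V=XV$ is injective. Multiplying the equation for $X$ by $V$ on the right gives

$$A_cX_V+X_VF_V^\dagger+B_cG_V^\dagger=0.$$

Suppose $F_V^\dagger v=i\omega v$. Then $G_V^\dagger v=0$, so $(A_c+i\omega I)X_Vv=0$ and $v=0$. Hence $F_V$ is Hurwitz.

Apply Lemma 1 to $\Pi_c\Phi^\sim$ and $\Pi_c\Phi_V^\sim$. Their stable parts agree, because $X_VG_V=XG$. Call their antistable parts $R$ and $R_V$. With $\Gamma=\Pi(\infty)G^\dagger+C_cX$,

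$$\|R_V\|_2=\|\Gamma V\|_F\le\|\Gamma\|_F=\|R\|_2.$$

Writing $e=\Pi-\Pi_c$, we obtain

$$\Pi(\Phi_V^\sim-\Phi^\sim)=e(\Phi_V^\sim-\Phi^\sim)+R_V-R. \tag{8}$$

Taking stable parts proves (a).

If $\Pi\Phi^\sim$ is stable, then $R=-[e\Phi^\sim]_-$, and the right side of (8) becomes

$$e\Phi_V^\sim+\big(R_V-[e\Phi^\sim]_+\big).$$

The first term has norm $\eta$. By orthogonality, the squared norm of the bracket is at most $\|[e\Phi^\sim]_-\|_2^2+\|[e\Phi^\sim]_+\|_2^2=\eta^2$. This proves (b). $\blacksquare$

We now return to the quantum system (1) and pass to annihilation and creation operators. Define the unitary matrix

$$T_m=\begin{bmatrix}t_m\\ \bar t_m\end{bmatrix},\qquad t_m=\tfrac1{\sqrt2}\,I_m\otimes[\,1\ \ i\,].$$

Then $J=T_m(i\mathbb J_m)T_m^\dagger=\operatorname{diag}(I,-I)$, and

$$S=T_m\Xi_fT_m^\dagger=\begin{bmatrix}M&N\\N^\#&M^\#\end{bmatrix},\qquad T_lDT_m^\dagger=\operatorname{diag}(K,\bar K),\qquad KK^\dagger=I.$$

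The *doubled-up* block pattern of $S$ is equivalent to $\Xi_f$ being real. The two block rows of a strictly proper doubled-up function have equal norm. The identity $SJS^\sim=J$ gives

$$MM^\sim=I+NN^\sim,\qquad MN^{\#\sim}=NM^{\#\sim}. \tag{9}$$

On the imaginary axis, $(S^\dagger)^{-1}=JSJ$. So the singular values of $S$ lie in $[1/\gamma,\gamma]$, and the block-diagonal and off-diagonal parts of $S$ are $\frac12\big(S\pm(S^\dagger)^{-1}\big)$. A singular value decomposition then gives

$$\|M\|_\infty\le a:=\tfrac12(\gamma+\gamma^{-1}),\qquad \|N\|_\infty\le b:=\tfrac12(\gamma-\gamma^{-1}). \tag{10}$$

Let $O$ be the spectral factor with $OO^\sim=MM^\sim$, $O(\infty)=I$, and $O$, $O^{-1}$ stable. Then

$$M=O\Phi,\qquad \|O\|_\infty\le a,\qquad \|O^{-1}\|_\infty\le1, \tag{11}$$

where $\Phi$ is inner and $\Phi(\infty)=I$. From now on, $(F,G)$ is the lossless pair of this $\Phi$.

**Lemma 4.** Let $\Phi_1$ be an $m\times m$ inner function of order $\kappa$ with $\Phi_1(\infty)=I$, and put

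$$\tilde S=\begin{bmatrix}O\Phi_1&N\\N^\#&O^\#\Phi_1^\#\end{bmatrix}.$$

Then $\det\tilde S$ has exactly $2\kappa$ zeros in the open right half-plane. In particular, $\Phi$ has order at most $n$.

**Proof.** Since $OO^\sim=I+NN^\sim$, we have $\|(O\Phi_1)^{-1}N\|_\infty<1$. So $\tilde S$ stays nonsingular on the axis when both off-diagonal blocks are multiplied by any $t\in[0,1]$. Its value at infinity remains $I$. By the argument principle, the number of right half-plane zeros does not depend on $t$. At $t=0$ it is $2\kappa$, by (5).

For $\Phi_1=\Phi$ we have $\tilde S=S$, whose determinant has at most $2n$ zeros. $\blacksquare$

The next step uses the Gohberg–Krein factorization theorem [18], [19] in the following form. Let $\Omega$ be proper and rational, with no imaginary poles and $\Omega(\infty)=I$. If $\Omega+\Omega^\dagger>0$ on the imaginary axis, then $\Omega=W_+W_-$, where $W_+^{\pm1}$ are stable, $W_-^{\pm1}$ are antistable, and $W_\pm(\infty)=I$. These rational factors are unique.

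**Lemma 5.** For $\Phi_1$ as in Lemma 4, put

$$E=O(\Phi_1-\Phi),\qquad \Delta=EN^{\#\sim}-NE^{\#\sim}.$$

One can construct a quantum model $\Xi_1$ with $\kappa$ modes such that

$$\|\Xi-\Xi_1\|_2\le\sqrt2\,\big(\|KE\|_2+\gamma\,\|[K\Delta]_+\|_2\big). \tag{12}$$

**Proof.** *Part 1: construction.* By (9),

$$\Lambda:=\tilde SJ\tilde S^\sim=\begin{bmatrix}I&\Delta\\ \Delta^\sim&-I\end{bmatrix}.$$

The Hermitian part of $\Lambda J$ on the axis is $I$, however large $\Delta$ is. Hence $\Lambda J=WW_-$, with factors as in the theorem above. Since $\Lambda=\Lambda^\sim$, uniqueness gives $W_-=JW^\sim J$. Therefore

$$\Lambda=WJW^\sim .$$

Consider the operation that applies $\#$ and exchanges both the block rows and the block columns. It fixes $\tilde S$ and changes the signs of $J$ and $\Lambda$. By uniqueness it fixes $W$, so $W$ is doubled-up. Thus

$$S_1=W^{-1}\tilde S$$

is stable and doubled-up, with $S_1(\infty)=I$ and $S_1JS_1^\sim=J$.

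*Part 2: physical realizability.* The function $\Xi_{f,1}=T_m^\dagger S_1T_m$ is real and stable, and $\Xi_{f,1}\mathbb J_m\Xi_{f,1}^\sim=\mathbb J_m$. Take a real minimal realization $(A_1,B_1,C_1,I)$. Then $A_1$ is Hurwitz.

The inverse $\mathbb J_m\Xi_{f,1}^\sim\mathbb J_m^{-1}$ is antistable and has a minimal realization with state matrix $A_1-B_1C_1$. So the order of $A_1$ equals the number of right half-plane zeros of

$$\det S_1=\frac{\det(sI-A_1+B_1C_1)}{\det(sI-A_1)}.$$

Since $W^{\pm1}$ are stable, Lemma 4 shows that this number is $2\kappa$.

The remaining argument is standard [2]. Let $\Theta=-\Theta^T$ solve $A_1\Theta+\Theta A_1^T+B_1\mathbb J_mB_1^T=0$. Then

$$0=[\Xi_{f,1}\mathbb J_m\Xi_{f,1}^\sim]_+=C_1(sI-A_1)^{-1}(\Theta C_1^T+B_1\mathbb J_m),$$

and observability gives $\Theta C_1^T+B_1\mathbb J_m=0$. If $v^T\Theta=0$, these equations give $v^TB_1=0$ and $v^TA_1\Theta=0$. By controllability, $\Theta$ is nonsingular. In real coordinates with $\Theta=\mathbb J_\kappa$, the system $(A_1,B_1,DC_1,D)$ satisfies (2). Let $\Xi_1$ be its transfer function.

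*Part 3: the error.* The function $h=[K\ \ 0](W^{-1}-I)$ is stable and strictly proper. Since $W^{-1}\Lambda=JW^\sim$ is antistable,

$$[h\Lambda]_+=-\big[\,0\ \ \ [K\Delta]_+\big].$$

Because $\Lambda J$ has Hermitian part $I$,

$$\|h\|_2^2=\operatorname{Re}\langle h\Lambda J,h\rangle=\operatorname{Re}\langle[h\Lambda]_+J,h\rangle\le\|[K\Delta]_+\|_2\,\|h\|_2 .$$

Finally,

$$[K\ \ 0](S_1-S)=h\tilde S+[KE\ \ 0],\qquad \|\tilde S\|_\infty\le a+b=\gamma .$$

The left side is the upper block row of $T_l(\Xi_1-\Xi)T_m^\dagger$, so (12) follows. $\blacksquare$

We can now convert an arbitrary classical model into a quantum one.

**Theorem 2.** From any real classical model $\Xi_c$ of order $d$, one can construct a quantum model $\Xi_1$ with at most $d$ modes such that

$$\|\Xi-\Xi_1\|_2\le\sqrt2\,(1+\gamma^2)\,\|\Xi-\Xi_c\|_2 .$$

**Proof.** Let $(A_c,B_c,C_c,D)$ realize $\Xi_c$, and let $[M_c\ \ N_c]$ be the upper block row of $T_l\Xi_cT_m^\dagger$. Since the realization is real,

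$$M_c=K+t_lC_c(sI-A_c)^{-1}B_ct_m^\dagger,\qquad N_c^\#=\bar t_lC_c(sI-A_c)^{-1}B_ct_m^\dagger .$$

Both functions are built on the same pair $(A_c,B_ct_m^\dagger)$. Use this pair in Lemma 3, and take $\Phi_1=\Phi_V$ in Lemma 5. Put

$$\varepsilon_1=\|KM-M_c\|_2,\qquad \varepsilon_2=\|\bar KN^\#-N_c^\#\|_2,$$

so that $\|\Xi-\Xi_c\|_2^2=2(\varepsilon_1^2+\varepsilon_2^2)$.

We have $KE=KM(\Phi^\sim-\Phi_V^\sim)\Phi_V$, and $KM\Phi^\sim=KO$ is stable. Lemma 3(b) therefore gives $\|KE\|_2\le2\varepsilon_1$. By (10), $\|KEN^{\#\sim}\|_2\le2b\varepsilon_1$.

For the other term of $K\Delta$, note that

$$(KNE^{\#\sim})^\#=\bar KN^\#(\Phi_V^\sim-\Phi^\sim)\,O^\sim .$$

Since $O^\sim$ is antistable, $[XO^\sim]_+=[[X]_+O^\sim]_+$ for every proper $X$ without imaginary poles. Lemma 3(a) and (11) thus give $\|[KNE^{\#\sim}]_+\|_2\le2a\varepsilon_2$.

Substitute these bounds in (12) and use $2+2\gamma b=2\gamma a=1+\gamma^2$:

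$$\|\Xi-\Xi_1\|_2\le\sqrt2\,\big(2\varepsilon_1+2\gamma b\varepsilon_1+2\gamma a\varepsilon_2\big)=\sqrt2\,(1+\gamma^2)(\varepsilon_1+\varepsilon_2).$$

The inequality $\varepsilon_1+\varepsilon_2\le\|\Xi-\Xi_c\|_2$ completes the proof. $\blacksquare$

**Theorem 3.** For the system (1) and any $k\ge2r$, the following steps produce a quantum model $\Xi_k$ with at most $k$ modes.

1. Solve the SDP (4) with $d=2r$.
2. Form the classical model of Theorem 1, of order at most $k$.
3. Factor $M=O\Phi$ and compute $\Phi_V$ as in the proof of Theorem 2.
4. Compute $W$ and realize $W^{-1}\tilde S$ as in Lemma 5.

Moreover, $\beta_{2r}(\Xi)\le q_r$ and

$$\|\Xi-\Xi_k\|_2\le\sqrt2\,(1+\gamma^2)\,\alpha(2r,k)\,\beta_{2r}(\Xi).$$

In particular, for $k=4r$ the error is at most $2(1+\gamma^2)\,q_r$.

**Proof.** Lemma 2 gives $\beta_{2r}(\Xi)\le e_{2r}(\Xi)\le q_r$. The upper bound follows from Theorems 1 and 2. $\blacksquare$

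**Remark 2.** The SDP has one $2n\times2n$ variable and is always feasible. The other steps use standard matrix computations, with $O$ and $W$ obtained from algebraic Riccati equations [19]. No initial guess is needed.

For comparison, the LMI in [5, Theorem 2] forces its variable $\hat Q_1$ to exceed the observability Gramian. The error bound certified there is therefore larger than $\|\Xi-D\|_2$, the error of discarding every mode. The bound in Theorem 3 is proportional to the optimal error and vanishes with it.

**Remark 3.** Any $D$ satisfying (2) can be written as $D=[I\ \ 0]\,U$ with $U$ symplectic. Replacing $(B,D)$ by $(BU^{-1},[I\ \ 0])$ preserves (2) and multiplies the transfer function on the right by $U^{-1}$. The same change acts bijectively on the models. Since $\|U^{-1}\|=\|U\|$, our ratios hold for every $D$ with an extra factor $\|U\|^2$, where $\gamma$ is the gain of the transformed system.

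### D. An Extension to the Same Number of Modes

When all outputs are kept, we can apply the SDP directly to $\Phi$, over $\mathbb C$. This avoids doubling the number of modes.

**Theorem 4.** Suppose $l=m$. Then $\sqrt2\,\beta_r(\Phi)\le q_r$. For every $k\ge r$, one can construct a quantum model $\Xi_k$ with at most $k$ modes such that

$$\|\Xi-\Xi_k\|_2\le\gamma(1+\gamma^2)\,\alpha(r,k)\,\sqrt2\,\beta_r(\Phi).$$

**Proof.** *Part 1: the lower bound.* Let $\Xi'$ be any quantum model with at most $r$ modes. Factor its block $M'=O'\Phi'$ as in (11). By Lemma 4, $\Phi'$ has order at most $r$. Since $K$ is unitary, $\|\Xi-\Xi'\|_2\ge\sqrt2\,\|M-M'\|_2$. Also,

$$O'^{-1}(M-M')\Phi^\sim=O'^{-1}O-\Phi'\Phi^\sim,$$

where $O'^{-1}O$ is stable and $\|O'^{-1}\|_\infty\le1$. Taking antistable parts and using Lemma 2,

$$\|M-M'\|_2\ge\|[\Phi'\Phi^\sim]_-\|_2=\|[\Phi\Phi'^\sim]_+\|_2\ge\beta_r(\Phi).$$

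*Part 2: the model.* Apply Theorem 1 to $\Phi$ with $d=r$, and then Lemma 3(b) with $\Pi=\Phi$. This gives an inner function $\Phi_V$ of order at most $k$ with

$$\|\Phi_V-\Phi\|_2\le2\alpha(r,k)\beta_r(\Phi).$$

Take $\Phi_1=\Phi_V$ in Lemma 5. Then $\|E\|_2\le a\|\Phi_V-\Phi\|_2$ and $\|\Delta\|_2\le2b\|E\|_2$. Since $1+2\gamma b=\gamma^2$, the bound (12) is at most $\sqrt2\,\gamma^2a\,\|\Phi_V-\Phi\|_2$. The claim follows from $2\gamma^2a=\gamma(1+\gamma^2)$. $\blacksquare$

## IV. Model Reduction for Completely Passive Linear Quantum Systems

### A. Problem Formulation

A Hurwitz, completely passive system can be written with annihilation operators alone:

$$d\mathbf a=F\mathbf a\,dt+G\,d\mathcal A,\qquad d\mathcal Y=H\mathbf a\,dt+K\,d\mathcal A. \tag{13}$$

Here $(F,G)$ is lossless, $H=-KG^\dagger$ and $KK^\dagger=I_l$. Its transfer function is $K\Phi$.

The unitary matrices $T_n$, $T_m$, $T_l$ transform the quadrature matrices $A$, $B$, $C$ into $\operatorname{diag}(F,\bar F)$, $\operatorname{diag}(G,\bar G)$, $\operatorname{diag}(H,\bar H)$. Hence $P=I$, $N=0$ and $\gamma=1$. The error between two passive systems in quadrature form is $\sqrt2$ times their error in the form (13).

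### B. Optimization Framework for Passive Model Reduction

In this case the SDP becomes

$$\beta_r(K\Phi)^2=\min\{\operatorname{tr}(HYH^\dagger):\ FY+YF^\dagger\le0,\ \ Y\le I,\ \ \operatorname{tr}(I-Y)\le r\},$$

and no spectral factorization is needed.

**Theorem 5.** Consider the system (13), with any $l\le m$.

(a) Let $\Pi_c$ be a complex classical model of $K\Phi$ of order $d$, and construct $V$ from it as in Lemma 3. Then $(V^\dagger FV,V^\dagger G,HV,K)$ is a Hurwitz, completely passive model with at most $d$ modes, and

$$\|K\Phi-K\Phi_V\|_2\le2\,\|K\Phi-\Pi_c\|_2 .$$

(b) We have $\sqrt2\,\beta_r(K\Phi)\le e_{2r}(\Xi)\le q_r$. For every $k\ge r$, one can construct a completely passive quantum model $\Xi_k$ with at most $k$ modes such that

$$\|\Xi-\Xi_k\|_2\le2\,\alpha(r,k)\,\sqrt2\,\beta_r(K\Phi).$$

**Proof.** The pair $(F_V,G_V)$ is lossless and $HV=-KG_V^\dagger$, so the reduced model has the form (13). Lemma 3(b) with $\Pi=K\Phi$ bounds the norm of $K\Phi(\Phi_V^\sim-\Phi^\sim)=K(\Phi-\Phi_V)\Phi_V^\sim$. This proves (a).

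For (b), let the real matrix $Y$ be optimal in (4) for $\Xi$, with $d=2r$. The diagonal blocks of $T_nYT_n^\dagger$ have the form $Y_1$ and $\bar Y_1$. The upper left blocks of the two LMIs give $FY_1+Y_1F^\dagger\le0$ and $Y_1\le I$. Moreover,

$$\operatorname{tr}(I-Y)=2\operatorname{tr}(I-Y_1),\qquad \operatorname{tr}(CYC^T)=2\operatorname{tr}(HY_1H^\dagger).$$

Thus $\sqrt2\,\beta_r(K\Phi)\le\beta_{2r}(\Xi)$, and Lemma 2 gives the lower bound. The upper bound follows from Theorem 1 applied to $K\Phi$ and part (a). $\blacksquare$

**Remark 4.** The comparison in (b) covers all classical models of order $2r$, including active quantum ones. Part (a) can be applied to the output of any stability-preserving classical algorithm. It costs one Sylvester equation and one orthogonalization.

## V. Examples

The examples are analytic. They show which features of the conversion bounds in Theorems 2 and 5(a) are unavoidable.

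### A. Examples of Active Systems

*The number of modes in Theorem 2 cannot be lowered.* The matrices

$$A=-I_2,\quad B=\big[\operatorname{diag}(0,-1)\ \ \ \sqrt2I_2\big],\quad C=\operatorname{diag}(1,0),\quad D=[I_2\ \ 0]$$

satisfy (2). The only nonzero entry of $\Xi-D$ is $\sqrt2/(s+1)$, and it acts on the position quadrature of the second input.

Take $d$ independent copies of this system. The result has an exact classical model of order $d$, so any bound of the type in Theorem 2 requires an exact quantum model.

Suppose such a model has $k$ modes. Let $c_1,\dots,c_d$ be the rows of its output matrix that produce the nonzero impulse responses. These rows are linearly independent. The responses involve only position quadratures, so (3) gives $c_i\mathbb J_kc_j^T=0$ for all $i,j$. An isotropic subspace of $\mathbb R^{2k}$ has dimension at most $k$. Hence $k\ge d$.

*The constant in Theorem 2 must grow with the gain.* For $\gamma>1$, connect a degenerate parametric amplifier and a cavity in series:

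$$\Xi(s)=\frac{s-\gamma}{s+\gamma}\operatorname{diag}\Big(\frac{s-\gamma}{s+1},\ \frac{s-1}{s+\gamma}\Big).$$

This system has two modes, $D=I_2$, and gain $\gamma$. Keeping only the pole at $-1$ gives a classical model of order one, with squared error

$$\frac{8\gamma^3}{(\gamma-1)^2}+\frac{(3\gamma+1)^2+(\gamma-1)^2}{4\gamma}=O(\gamma)\qquad(\gamma\to\infty).$$

For a one-mode quantum model, (2) gives $\det B_1=-\operatorname{tr}A_1>0$ and $C_1=-(\det B_1)B_1^{-1}$. Hence

$$\operatorname{tr}\Xi_1(1)=2-(\det B_1)\operatorname{tr}(I-A_1)^{-1}\le2 .$$

The model with no modes also satisfies this bound. By the Cauchy–Schwarz inequality, $|\operatorname{tr}X(1)|\le\|X\|_2$ for every stable, strictly proper $2\times2$ function $X$. Therefore

$$q_1\ge\operatorname{tr}\Xi(1)-2=\frac{(\gamma-1)^2}{2(\gamma+1)}-2 .$$

So the best constant in Theorem 2 grows at least in proportion to $\sqrt\gamma$.

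### B. An Example of Passive Systems

*The constant $2$ in Theorem 5(a) cannot be replaced by one below $\sqrt2$.* For $d\ge2$, let $p$ be the monic Hurwitz polynomial with $|p(i\omega)|^2=1+\omega^{2d}$. Put

$$u=\frac{s^d}{p},\qquad v=\frac1p,\qquad \psi=\frac{s-1}{s+1},\qquad \Pi_L=[\,u\ \ \ v\psi^L\,].$$

Then $\Pi_L\Pi_L^\sim=1$ and $\Pi_L(\infty)=[1\ \ 0]$. A minimal realization with controllability Gramian $I$ therefore has the form (13). The classical model $[u\ \ 0]$ has order $d$ and error $\|v\|_2$.

Let $[u'\ \ v']$ be any passive model of order at most $d$. On the axis $|u'|^2+|v'|^2=1$, so

$$|u-u'|^2+|v\psi^L-v'|^2\ge(1-|u|)^2+|v|^2-2\operatorname{Re}(v\bar v'\psi^L).$$

Any sequence of such functions $v'$ has a subsequence that converges outside a finite set, as one sees by normalizing their coefficients. Since $|v'|\le1$ and $v$ is integrable, the functions $v\bar v'$ form a relatively compact subset of $L^1$. Substitute the phase of $\psi$ for $\omega$. The Riemann–Lebesgue lemma then shows that the integral of the last term tends to zero as $L\to\infty$, uniformly in $v'$.

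The squared ratio of the best passive error to $\|v\|_2$ thus has lower limit at least

$$1+\frac{\int(1-|u|)^2\,d\omega}{\int|v|^2\,d\omega}.$$

As $d\to\infty$, both integrands tend almost everywhere to the indicator function of $[-1,1]$, and both are dominated by $\min(1,\omega^{-4})$. The displayed quantity therefore tends to $2$.

## VI. Conclusion

We have shown that $\mathscr H_2$ model reduction of linear quantum systems can be carried out by convex optimization with a guarantee relative to the global optimum. The reduced models are always stable and physically realizable, and the approximation ratios do not depend on the size of the original system.

The method does not compute an exact minimizer. For active systems with discarded outputs, the guarantee requires twice as many modes as the competing model. The best constant in Theorem 2 lies between the orders $\sqrt\gamma$ and $\gamma^2$, and the best constant in Theorem 5(a) lies between $\sqrt2$ and $2$. It remains open whether the factor $\sqrt{r+1}$ at $k=r$ can be replaced by a constant.
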